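\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cP}{\mathcal P}
\newcommand{\LH}{\mathrm{LH}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dom}{dom}

\title{Weak solutions to a viscoelastoplastic fluid model\\ with and without stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
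We study a three-dimensional incompressible fluid whose internal stress is carried by the Zaremba--Jaumann rate and relaxes pointwise according to the subdifferential of a convex function, which may contain a yield constraint. Global solutions were known in the sense of a variational inequality when the stress diffuses, and in the energy-variational sense when it does not. We prove the global existence of distributional solutions for every diffusion coefficient $\gamma\ge0$, every such convex function, and finite-energy data. The inelastic strain rate is an integrable function, the flow rule holds almost everywhere, and the elastic energy obeys an exact balance. As $\gamma\to0$, the stresses converge along a subsequence strongly in $L^2$, locally uniformly in time.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $T\in(0,\infty]$. This article is concerned with the system
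\begin{equation}\label{sys}
\left\{\begin{aligned}
\pt V+V\cdot\nabla V-\Div\big(\eta S+2\mu D(V)-PI\big)&=F,\qquad \Div V=0,\\
\pt S+V\cdot\nabla S+SW(V)-W(V)S+\partial\fP(S)-\gamma\Delta S&\ni\eta D(V)
\end{aligned}\right.
\end{equation}
in $\Omega\times(0,T)$. The unknowns are the velocity $V$, the pressure $P$ and a symmetric trace-free stress $S$. The tensors $D(V)$ and $W(V)$ are the symmetric and skew parts of $\nabla V$, and $\mu,\eta>0$ and $\gamma\ge0$ are constants. For a tangential field $g$ we require
\begin{equation}\label{bc}
V=g,\quad \gamma\,\mathrm n\cdot\nabla S=0\quad\text{on }\partial\Omega\times(0,T),\qquad (V,S)(\cdot,0)=(V_0,S_0)\quad\text{in }\Omega .
\end{equation}
The function $\fP$ is convex and may be nonsmooth or infinite. The guiding example comes from models of the lithosphere \cite{MDM,GY}:
\begin{equation}\label{example}
\fP(S)=\tfrac a2|S|^2\quad\text{if }|S|\le\sigma_{\rm yield},\qquad \fP(S)=\infty\quad\text{otherwise}.
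\end{equation}
Those models contain no stress diffusion, so $\gamma=0$ is the case of main interest. It is also the hardest one. The energy then bounds $S$ and $\nabla V$ only in $L^2$, and $SW(V)-W(V)S$ is a product of weakly convergent factors along approximate solutions.

For $\gamma=0$ and linear $\partial\fP$, Lions and Masmoudi \cite{LM} overcame this difficulty by showing that compactness of the stress propagates in time. Related arguments cover shear-dependent viscosities \cite{BM} and several models with specific smooth relaxation laws \cite{Mas,BLM}. Nonsmooth potentials were first treated by Eiter, Hopf and Mielke \cite{EHM}. For $\gamma>0$ they constructed global \emph{generalized solutions}, in which a variational inequality takes the place of the stress equation. Eiter, Hopf and Lasarzik \cite{EHL} proved weak-strong uniqueness for these solutions and studied the limit $\gamma\to0$. They did not identify the limit of the Jaumann term, and obtained \emph{energy-variational solutions}, which are defined by a relative energy inequality. Later work on related systems without diffusion also uses such solutions \cite{Eit,CLT}, or retains a defect in the Jaumann term \cite{BCMR}. To our knowledge, the existence of global weak solutions for $\gamma=0$ has been open even for \eqref{example}.

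\paragraph{Summary of the results}
We solve this problem for every convex, lower semicontinuous $\fP\ge0$ with $\fP(0)=0$. No growth, smoothness or isotropy is assumed. Theorem~\ref{thm:main} improves the main theorem of \cite{EHM} for this class in two ways. It admits $\gamma=0$, and for all $\gamma\ge0$ it replaces the variational inequality by the differential inclusion itself, together with an energy equality for $S$. Theorem~\ref{thm:limit} shows that the limit $\gamma\to0$ is strong in the stress. In particular, the limits considered in \cite{EHL} are weak solutions.

The paper \cite{EHM} also allows abstract convex functionals on $L^2$. Our class contains all the examples given there, but not all such functionals. Proposition~\ref{prop:counter} shows that our existence theorem is false in that generality.

\paragraph{Outline}
Section~\ref{sec:not} fixes the notation and Section~\ref{sec:main} states the results. Sections~\ref{sec:diff} and~\ref{sec:nodiff} treat the stress equation for a given velocity, with and without diffusion. Section~\ref{sec:limit} contains the compactness argument and the proof of the main theorem.

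\section{Notations}\label{sec:not}

\paragraph{General notations}
Let $\D$ be the space of symmetric trace-free $3\times3$ matrices, with the product $A:B=A_{jk}B_{jk}$. We set $(\nabla v)_{jk}=\partial_kv_j$ and $[S,A]=SA-AS$. If $R,S\in\D$ and $A$ is skew, then $[S,A]\in\D$ and
\begin{equation}\label{skew}
[S,A]:R=-[R,A]:S,\qquad [S,A]:S=0,\qquad |[S,A]|\le2|S||A|.
\end{equation}
For $k>0$ let $S^{>k}=(|S|-k)_+S/|S|$, so that $S-S^{>k}$ is the projection of $S$ onto the ball of radius $k$. We write $D=D(V)$ and $W=W(V)$, and $Q_t=\Omega\times(0,t)$. The measure is omitted from integrals over $\Omega$ and $Q_t$.

\paragraph{Function spaces}
The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $(\cdot,\cdot)$ is the integral of a product over $\Omega$. The spaces $L^2_\sigma$ and $H^1_{0,\sigma}$ are the closures in $L^2$ and $H^1$ of the solenoidal test functions $C^\infty_{0,\sigma}(\Omega)$. A subscript $\delta$ indicates values in $\D$. We put
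\[
\LH_t=L^\infty(0,t;L^2_\sigma)\cap L^2(0,t;H^1),\qquad \mathrm X_t=L^\infty(0,t;L^2_\delta)\cap L^2(0,t;H^1).
\]
For finite $t$, both spaces embed into $L^{10/3}(Q_t)$.

\paragraph{Convex potentials}
Throughout, except in Proposition~\ref{prop:counter}, we assume that
\begin{equation}\label{hypP}
\fP\colon\D\to[0,\infty]\ \text{ is convex and lower semicontinuous, and }\ \fP(0)=0 .
\end{equation}
Let $\cP(S)=\int_\Omega\fP(S)$, let $\fP^*$ be the conjugate function, and let $K$ be the closure of $\{\fP<\infty\}$. We have $0\in\partial\fP(0)$, and $b:s\ge\fP(s)\ge0$ for $b\in\partial\fP(s)$.

Let $\Pi$ be the orthogonal projection onto the span $E$ of $K$. Choose $c$ in the interior of $K$ relative to $E$. Then $\fP\le C_0$ on a ball in $E$ with centre $c$ and some radius $r_0>0$. Using the points of this ball in the subgradient inequality gives
\begin{equation}\label{coerc}
r_0|\Pi b|\le C_0+b:(s-c)\qquad\text{whenever } b\in\partial\fP(s).
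\end{equation}

\section{Main results}\label{sec:main}

The data are assumed to satisfy
\begin{equation}\label{data}
\begin{gathered}
V_0\in L^2_\sigma,\qquad S_0\in L^2_\delta\ \text{ with }S_0\in K\text{ a.e.},\qquad F=F_0+\Div F_1,\\
F_0\in L^1_{\rm loc}([0,T);L^2),\qquad F_1\in L^2_{\rm loc}([0,T);L^2),\\
g\in L^\infty(0,T;H^{1/2}(\partial\Omega)),\qquad \pt g\in L^\infty(0,T;H^{-1/2}(\partial\Omega)),\qquad g\cdot\mathrm n=0 .
\end{gathered}
\end{equation}
These are the hypotheses of \cite{EHM}, apart from the compatibility condition $S_0\in K$, which is discussed in Section~\ref{ssec:rem}.

\subsection{Solution concepts}

In both concepts below, $V$ belongs to $\LH_t$ for all $t<T$, has boundary trace $g$, and satisfies
\begin{equation}\label{mom}
\int_{Q_T}\!\big[-V\cdot\pt\Phi+(\mu\nabla V+\eta S-V\otimes V+F_1):\nabla\Phi-F_0\cdot\Phi\big]=(V_0,\Phi(0))
\end{equation}
for all solenoidal $\Phi\in C_0^\infty(\Omega\times[0,T))$.

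\begin{defn}[Generalized solution, \cite{EHM}]
Let $\gamma>0$. Such a pair $(V,S)$ is a \emph{generalized solution} if, for all $t<T$, we have $S\in\mathrm X_t$ and
\begin{equation}\label{VI}
\begin{aligned}
\mathcal I_t(\tilde S):=\int_0^t\Big[&(\pt\tilde S-\eta D,\tilde S-S)+\gamma(\nabla S,\nabla(\tilde S-S))+\cP(\tilde S)-\cP(S)\\
&+(V\cdot\nabla S+[S,W],\tilde S)\Big]\dd\tau\ \ge\ -\tfrac12\|\tilde S(0)-S_0\|_2^2
\end{aligned}
\end{equation}
for all $\tilde S\in H^1(0,t;L^2_\delta)\cap L^2(0,t;H^1)\cap L^5(Q_t)$.
\end{defn}

\begin{defn}[Weak solution]\label{def:weak}
Let $\gamma\ge0$. Such a pair $(V,S)$ is a \emph{weak solution} if $S\in C([0,T);L^2_\delta)$, if $S\in\mathrm X_t$ for all $t<T$ in case $\gamma>0$, and if there is a $\D$-valued $\beta\in L^1_{\rm loc}([0,T);L^1(\Omega))$ with $\beta\in\partial\fP(S)$ a.e.\ such that
\begin{equation}\label{stress}
\int_{Q_T}\!\big[-S:(\pt\Psi+V\cdot\nabla\Psi)+([S,W]+\beta-\eta D):\Psi+\gamma\nabla S:\nabla\Psi\big]=(S_0,\Psi(0))
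\end{equation}
for all $\Psi\in C^\infty_{0,\delta}(\overline\Omega\times[0,T))$. For $\gamma=0$ the term with $\nabla S$ is absent.
\end{defn}

Our weak solutions will also satisfy the elastic energy balance
\begin{equation}\label{ES}
\tfrac12\|S(t)\|_2^2+\int_{Q_t}\big[\beta:S+\gamma|\nabla S|^2\big]=\tfrac12\|S_0\|_2^2+\eta\int_{Q_t}D:S\qquad\text{for all }t\in[0,T).
\end{equation}

We use the following result as our source of approximate solutions.

\begin{thm}[{\cite[Theorem 3.4 and its proof]{EHM}}]\label{thm:EHM}
Assume \eqref{data} and $\partial\Omega\in C^{1,1}$. There is a solenoidal extension $w\in L^\infty(0,T;H^1)\cap C([0,T);L^2)$ of $g$, independent of $\gamma$, with the following properties. We have $\pt w-\mu\Delta w=\Div\widetilde F_1$ for some $\widetilde F_1\in L^\infty(0,T;L^2)$, and $|(w\otimes u,\nabla u)|\le\frac\mu2\|\nabla u\|_2^2$ for $u\in H^1_{0,\sigma}$. For each $\gamma>0$ there is a generalized solution for which $v=V-w$ satisfies, for a.a.\ $t$,
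\begin{equation}\label{EV}
\begin{aligned}
\tfrac12\|v(t)\|_2^2+\mu\int_{Q_t}|\nabla v|^2\le{}&\tfrac12\|V_0-w(0)\|_2^2\\
&+\int_{Q_t}\Big[F_0\cdot v+\big(\widetilde F_1-F_1+w\otimes(v+w)-\eta S\big):\nabla v\Big].
\end{aligned}
\end{equation}
\end{thm}

\subsection{Statement of the results}

\begin{thm}[Existence of weak solutions]\label{thm:main}
Assume \eqref{hypP}, \eqref{data} and $\partial\Omega\in C^{1,1}$. For every $\gamma\ge0$, problem \eqref{sys}--\eqref{bc} has a weak solution on $[0,T)$ that satisfies \eqref{ES} and \eqref{EV}. If $\gamma=0$, then $S$ is absolutely continuous along almost every particle path and solves the second line of \eqref{sys} there as an ordinary differential inclusion.
\end{thm}

The proof rests on two results that hold in Lipschitz domains and do not depend on how the generalized solutions were constructed.

\begin{thm}[Generalized solutions are weak solutions]\label{thm:genweak}
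Assume \eqref{hypP}, \eqref{data} and $\gamma>0$. After modification on a null set of times, every generalized solution is a weak solution and satisfies \eqref{ES}.
\end{thm}

\begin{thm}[Vanishing stress diffusion]\label{thm:limit}
Assume \eqref{hypP} and \eqref{data}. Let $(V_n,S_n)$ be generalized solutions with coefficients $\gamma_n\to0$, and let $(V_n)$ be bounded in $\LH_{T'}$ for each $T'<T$. Then there is a weak solution $(V,S)$ for $\gamma=0$ that satisfies \eqref{ES} and such that, along a subsequence,
\[
S_n\to S\ \text{ in }C([0,T'];L^2),\qquad V_n\to V\ \text{ in }L^q(0,T';H^1)
\]
for all $T'<T$ and $1\le q<2$.
\end{thm}

\subsection{Strategy of the proof}

As in \cite{LM}, the momentum equation bounds the oscillations of $\nabla V_n$ locally by those of $S_n$, and the stress equation leads to a Gronwall inequality for the latter. Its coefficient is $1+|S|$, which may be unbounded. Weights transported by the flow are a known remedy for such coefficients; see \cite{LM,Mas}.

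For nonsmooth $\fP$, the usual derivation of this inequality from the equation for the weak limit of $S_n$ is unavailable, because the limit of $\partial\fP(S_n)$ is unknown. We therefore first solve the stress equation \emph{exactly} for the limit velocity, along its DiPerna--Lions flow \cite{DL}. We then compare $S_n$ with this solution $S$, using only the convexity of $\fP$. The comparison is restricted to trajectories on which $S$ is bounded. It is carried out in $L^{3/2}$, where neither concentration nor the convective term matters. A second Gronwall argument excludes concentration in $L^2$.

\subsection{Some remarks concerning the hypotheses}\label{ssec:rem}

The condition $S_0\in K$ is necessary, since a weak solution is continuous in time and takes values in $K$. For other $S_0\in L^2_\delta$, Theorem~\ref{thm:main} can be applied to the pointwise projection of $S_0$ onto $K$. The regularity of $\partial\Omega$ enters only through Theorem~\ref{thm:EHM}. For $g=0$ and $F_0=0$ that result holds in Lipschitz domains \cite[Theorem 3.2]{EHL}, and hence so does Theorem~\ref{thm:main}.

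It is natural to ask whether Theorem~\ref{thm:main} holds for every convex, lower semicontinuous $\cP\colon L^2_\delta\to[0,\infty]$ with $\cP(0)=0$. The answer is negative already for integrands that depend on $x$. Let $B$ be a ball with $\overline B\subset\Omega$. Let $\fP(x,s)=\infty$ if $x\in B$ and $s\ne0$, and let $\fP(x,s)=0$ otherwise. The flow rule $\beta\in\partial\fP(x,S)$ then says that $S=0$ in $B$ and $\beta=0$ outside $B$.

\begin{prop}\label{prop:counter}
For this potential let $\gamma=0$, $F=0$ and $g=0$. Let $V_0\in C^\infty_{0,\sigma}(\Omega)$ equal $e_1$ in $B$, and let $S_0=\Sigma\one_{\Omega\setminus B}$ with $\Sigma\in\D$, $|\Sigma|=1$. Then $\cP(S_0)=0$, but there is no weak solution on any time interval.
\end{prop}

We do not decide whether a variational inequality like \eqref{VI} can be solved for $\gamma=0$ and every abstract $\cP$.

\medskip
All remaining arguments are local in time. From now on $T$ stands for an arbitrary finite $T'$ below the original time horizon, and $Q=Q_T$.

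\section{The stress equation with diffusion}\label{sec:diff}

In this section $\gamma>0$ is fixed. We show that the stress of a generalized solution is a limit of strong solutions of problems with bounded coefficients.

\subsection{Strong solutions}

Let $\Delta_N$ be the Neumann Laplacian in $L^2_\delta$ and $J_\lambda=(I-\lambda\Delta_N)^{-1}$. On scalar functions $J_\lambda$ preserves positivity, constants and integrals. If $G$ has the properties \eqref{hypP}, Jensen's inequality therefore gives $\int_\Omega G(J_\lambda R)\le\int_\Omega G(R)$. It follows that
\begin{equation}\label{sign}
(\xi,\Delta_NR)=\lim_{\lambda\to0}\lambda^{-1}(\xi,J_\lambda R-R)\le0
\end{equation}
whenever $R\in\dom\Delta_N$, $\xi\in L^2_\delta$ and $\xi\in\partial G(R)$ a.e.

The set $\mathcal R=\{R\in H^1_\delta\cap L^\infty:\cP(R)<\infty\}$ is $L^2$-dense in the set of $K$-valued fields in $L^2_\delta$. Indeed, $j_\lambda=(I+\lambda\partial\fP)^{-1}$ is $1$-Lipschitz on $\D$, with $j_\lambda(0)=0$ and $\fP(j_\lambda s)\le|s|^2/(2\lambda)$, and $j_\lambda s\to s$ for $s\in K$. It suffices to apply $j_\lambda$ to smooth approximations.

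We call $(U,A,f,R_0)$ \emph{regular} if $R_0\in\mathcal R$ and $U,A,f$ are bounded on $Q$, with $U(t)\in L^2_\sigma$, $A$ skew and $f$ $\D$-valued.

\begin{lem}\label{lem:strong}
For regular $(U,A,f,R_0)$ there exist $R\in H^1(0,T;L^2_\delta)\cap L^2(0,T;\dom\Delta_N)$ and $b\in L^2(Q)$ with
\begin{equation}\label{R}
\pt R+U\cdot\nabla R+[R,A]+b-\gamma\Delta_NR=f,\qquad b\in\partial\fP(R)\ \text{a.e.},\qquad R(0)=R_0 .
\end{equation}
They satisfy $|R|\le\|R_0\|_\infty+T\|f\|_{L^\infty(Q)}$ and, for $k>0$,
\begin{align}
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|R\|_2^2+\gamma\|\nabla R\|_2^2+(b,R)&=(f,R),\label{RE}\\
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|R^{>k}\|_2^2+(b,R^{>k})&\le(f,R^{>k}),\qquad\text{where } b:R^{>k}\ge0.\label{Rtail}
\end{align}
\end{lem}

\begin{proof}
Since $\cP(J_\lambda R)\le\cP(R)$, the operator $\partial\cP-\gamma\Delta_N$ is maximal monotone \cite[Proposition 2.17]{Bre}. Hence it is the subdifferential of $\cP+\frac\gamma2\|\nabla\cdot\|_2^2$. By \cite[Theorem 3.6]{Bre}, for each $\bar R\in L^2(0,T;H^1_\delta)$ the problem
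\[
\pt R+\partial\cP(R)-\gamma\Delta_NR\ni f-U\cdot\nabla\bar R-[\bar R,A],\qquad R(0)=R_0,
\]
has a unique solution in $H^1(0,T;L^2_\delta)\cap L^\infty(0,T;H^1)$. By \eqref{sign}, $b$ and $\Delta_NR$ belong to $L^2(Q)$ separately. Let $N(R)^2=\int_0^Te^{-2\lambda t}(\lambda\|R\|_2^2+\gamma\|\nabla R\|_2^2)\dd t$ with $\lambda\ge\gamma$. Monotonicity gives $N(R_1-R_2)\le C(\gamma\lambda)^{-1/2}N(\bar R_1-\bar R_2)$. For large $\lambda$ we obtain a fixed point, which solves \eqref{R}.

Now test \eqref{R} with $R$, and with $R^{>k}$, which is the gradient of the convex function $\frac12(|R|-k)_+^2$. The transport and rotation terms vanish, and \eqref{sign} gives \eqref{RE} and \eqref{Rtail}. If $k$ depends on $t$, the right-hand side of \eqref{Rtail} gains the term $-k'\|R^{>k}\|_1$. The choice $k(t)=k_0+t\|f\|_{L^\infty(Q)}$ with $k_0>\|R_0\|_\infty$ then gives $R^{>k}=0$, which proves the pointwise bound.
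\end{proof}

\begin{lem}\label{lem:approx}
Let $(V,S)$ be a generalized solution. There are regular $(U_n,A_n,f_n,R_{0,n})$ with solutions $R_n$ of \eqref{R} such that
\[
(U_n,A_n,f_n)\to(V,W,\eta D)\ \text{in }L^2(Q),\qquad R_{0,n}\to S_0\ \text{in }L^2,\qquad R_n\to S\ \text{in }\mathrm X_T .
\]
In particular, $S$ has a representative in $C([0,T];L^2_\delta)$, and $S(0)=S_0$.
\end{lem}

\begin{proof}
Let $R$ be given by Lemma~\ref{lem:strong}. We first restore the final-time term in \eqref{VI}, as is also done in the appendix of \cite{EHL}. The choice $\tilde S=0$ shows $\int_0^T\cP(S)\dd t<\infty$. So almost every $t$ is a Lebesgue point of $S\colon(0,T)\to L^2$ with $S(t)\in K$ a.e. For such $t$ and $\Xi\in\mathcal R$, insert
\[
\tilde S=(1-\vartheta)R+\vartheta\,\Xi,\qquad \vartheta(\tau)=\big(1-(t-\tau)/\delta\big)_+,
\]
into \eqref{VI} and let $\delta\to0$. Since $\tilde S$ is bounded and $\cP(\tilde S)\le\cP(R)+\cP(\Xi)$, the only contribution of $(t-\delta,t)$ that survives is
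\[
\int_{t-\delta}^t\vartheta'\,(\Xi-R,\tilde S-S)\dd\tau\ \to\ \tfrac12\|\Xi-S(t)\|_2^2-\tfrac12\|R(t)-S(t)\|_2^2 .
\]
Letting $\Xi\to S(t)$ in $L^2$ gives $\frac12\|R(t)-S(t)\|_2^2\le\frac12\|R_0-S_0\|_2^2+\mathcal I_t(R)$.

Next we substitute $\pt R$ from \eqref{R} in $\mathcal I_t(R)$. We use $\cP(R)-\cP(S)\le(b,R-S)$ and the identity
\[
(U\cdot\nabla R+[R,A],\,R-S)=(U\cdot\nabla S+[S,A],\,R),
\]
which follows from \eqref{skew} and integration by parts. For a.a.\ $t$ this yields
\begin{multline*}
\tfrac12\|R(t)-S(t)\|_2^2+\gamma\int_{Q_t}|\nabla(R-S)|^2\le\tfrac12\|R_0-S_0\|_2^2+\int_{Q_t}(f-\eta D):(R-S)\\
+\int_{Q_t}\big((V-U)\cdot\nabla S+[S,W-A]\big):R .
\end{multline*}
First choose $R_0$ and $f$ close to $S_0$ and $\eta D$ in $L^2$. This fixes a bound for $|R|$ that does not depend on $U$ or $A$. Then choose $U$ and $A$ so close to $V$ and $W$ in $L^2(Q)$ that the last integral is as small as we wish. Young's inequality completes the proof.
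\end{proof}

\subsection{Proof of Theorem~\ref{thm:genweak}}

Take $R_n$ and $b_n$ from Lemma~\ref{lem:approx}, and put $h_n=f_n-[R_n,A_n]$. Since $(R_n)$ is bounded in $L^{10/3}(Q)$, the sequence $(h_n)$ is bounded in $L^{5/4}(Q)$. By \eqref{RE}, $\int_0^T\cP(R_n)\dd t$ is bounded.

\emph{Step 1: bound in $L^1$.} Testing \eqref{R} with $R_n-c$ gives
\[
\int_Qb_n:(R_n-c)\le\tfrac12\|R_{0,n}-c\|_2^2+\int_Q\big[f_n:(R_n-c)+[R_n,A_n]:c\big]\le C .
\]
By \eqref{coerc}, $(\Pi b_n)$ is bounded in $L^1(Q)$. Since $R_n$ takes values in $E$, we have $(I-\Pi)b_n=(I-\Pi)h_n$. Thus $(b_n)$ is bounded in $L^1(Q)$.

\emph{Step 2: higher integrability.} For $L\ge1$ define
\[
G(s)=\max_{|\xi|\le L}\psi_s(\xi),\qquad \psi_s(\xi)=s:\xi-\fP^*(\xi).
\]
Then $G$ is convex and Lipschitz, $0\le G\le\fP$, and every maximizer belongs to $\partial G(s)$. If $b\in\partial\fP(s)$, then $b$ maximizes $\psi_s$ on all of $\D$. Let $\xi=\xi(s,b)$ be the maximizer in the ball that is closest to $b$. We claim that
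\begin{equation}\label{xi}
|\xi|=\min\{|b|,L\},\qquad \xi:b\ge|\xi|^2 .
\end{equation}
If $|b|\le L$, then $\xi=b$. Otherwise, the points of the segment $(\xi,b]$ are closer to $b$ than $\xi$, and $\psi_s\ge\psi_s(\xi)$ on the segment by concavity. These points must therefore lie outside the ball, which proves \eqref{xi}. The map $\xi(s,b)$ is Borel. Indeed, it is the limit as $\lambda\to0$ of the maximizer of $\psi_s-\lambda|\cdot-b|^2$ in the ball, and this maximizer depends continuously on $(s,b)$.

Let $\xi_n=\xi(R_n,b_n)$. Applying the subgradient inequality to difference quotients of both signs shows that $\partial G(R_n)$ may be replaced by $\xi_n$ in the chain rule: a.e.\ in $Q$ we have $\pt(G(R_n))=\xi_n:\pt R_n$ and $\partial_j(G(R_n))=\xi_n:\partial_jR_n$. Testing \eqref{R} with $t\xi_n$ and using \eqref{sign} and \eqref{xi}, we find
\[
\int_Qt|\xi_n|^2\le\int_0^T\cP(R_n)\dd t+\int_Qt|h_n||\xi_n| .
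\]
Distinguishing the cases $|\xi_n|\ge2|h_n|$ and $|\xi_n|<2|h_n|$ gives $|h_n||\xi_n|\le\frac12|\xi_n|^2+2L^{3/4}|h_n|^{5/4}$. Hence $\int_Qt|\xi_n|^2\le CL^{3/4}$, and so
\[
\big|\{|b_n|>L,\ t>\delta\}\big|\le C\delta^{-1}L^{-5/4}.
\]
Thus $(b_n)$ is bounded in $L^{6/5}(\Omega\times(\delta,T))$ for every $\delta>0$.

\emph{Step 3: passage to the limit.} Along a subsequence, $R_n\to S$ a.e.\ and $b_n\rightharpoonup\beta$ in each of these spaces. Step 1 gives $\beta\in L^1(Q)$. Let $Q'\subset\Omega\times(\delta,T)$ be a set on which $S$ is bounded and $R_n\to S$ uniformly. Lower semicontinuity gives
\[
\int_{Q'}\big[\fP(S)+\fP^*(\beta)\big]\le\lim_{n\to\infty}\int_{Q'}b_n:R_n=\int_{Q'}\beta:S .
\]
By Egorov's theorem and the Fenchel--Young inequality, $\beta\in\partial\fP(S)$ a.e. We can now pass to the limit in the weak form of \eqref{R} on $(\delta,T)$. Letting $\delta\to0$ and using the continuity of $S$ gives \eqref{stress}. This equation determines $\beta$, so $\beta$ does not depend on $T$.

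For the energy balance, write $b_n:R_n=b_n:(R_n-R_n^{>k})+b_n:R_n^{>k}$. The integral of the first term over $\Omega\times(\delta,t)$ converges to that of $\beta:(S-S^{>k})$. The second term is nonnegative, and \eqref{Rtail} gives
\[
\limsup_{n\to\infty}\int_Qb_n:R_n^{>k}\le\tfrac12\|S_0^{>k}\|_2^2+\eta\int_Q|D||S^{>k}|\ \to0\qquad(k\to\infty).
\]
By monotone convergence in $k$, we get $\int_\delta^t(b_n,R_n)\dd\tau\to\int_\delta^t(\beta,S)\dd\tau$. Now integrate \eqref{RE} over $(\delta,t)$, and let first $n\to\infty$ and then $\delta\to0$. This proves \eqref{ES}.\qed

\section{The stress equation without diffusion}\label{sec:nodiff}

In this section $V\in\LH_T$ is given.

\subsection{Particle paths}

Since $V\cdot\mathrm n=0$, a Sobolev extension and Bogovski\u{\i}'s operator extend $V$ to a solenoidal field in $L^2(0,T;H^1(\R^3))$ with bounded support. We use the following facts from \cite[Sections II and III]{DL}.

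There is a flow $X_t$ such that $t\mapsto X_t(a)$ is an absolutely continuous integral curve of $V$ starting at $a$, for a.a.\ $a$. The maps $X_t$ and $(a,t)\mapsto(X_t(a),t)$ preserve Lebesgue measure and are invertible up to null sets. Bounded solutions of the transport equation are unique and are constant along the flow. Finally, let the subscript $\ve$ denote spatial convolution with a standard nonnegative mollifier. Then for bounded $u$,
\begin{equation}\label{comm}
V\cdot\nabla u_\ve-(\Div(uV))_\ve\to0\quad\text{in }L^2(0,T;L^2_{\rm loc}(\R^3)).
\end{equation}

The function $\one_\Omega$ is a stationary solution of the transport equation, so $X_t$ preserves $\Omega$ up to null sets. For $u$ defined on $Q$ we write $\hat u(a,t)=u(X_t(a),t)$, and we extend $u$ by zero before mollifying. The operators $\phi\mapsto\phi\circ X_t$ are unitary on $L^2(\Omega)$ and strongly continuous in $t$, and hence so are their inverses. Therefore $u\in C([0,T];L^2)$ if and only if $\hat u\in C([0,T];L^2)$.

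\begin{lem}\label{lem:transport}
Let $u\in L^\infty(0,T;L^2)$, $u_0\in L^2(\Omega)$ and $r\in L^1(Q)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $-\int_Qu(\pt\phi+V\cdot\nabla\phi)=\int_Qr\phi+(u_0,\phi(0))$ for all $\phi\in C_0^\infty(\overline\Omega\times[0,T))$;
\item[(ii)] $\hat u(a,t)=u_0(a)+\int_0^t\hat r(a,\tau)\dd\tau$ for a.a.\ $(a,t)$.
\end{enumerate}
If they hold and $u$ is bounded, then $u_\ve\in W^{1,1}(0,T;C^1(\overline\Omega))$ and $\pt u_\ve+V\cdot\nabla u_\ve-r_\ve\to0$ in $L^2(Q)$.
\end{lem}

\begin{proof}
If (ii) holds, we obtain (i) by integrating $\pt(\hat u\hat\phi)$ over $Q$. If (i) holds, the extension of $u$ by zero solves $\pt u+\Div(uV)=r$ in $\R^3\times(0,T)$, and the last assertion follows from \eqref{comm}.

To deduce (ii) from (i), take $\chi_0\in L^\infty(\Omega)$ and $\zeta\in C_0^\infty([0,T))$, and define $\chi$ by $\hat\chi(a,t)=\chi_0(a)$. By what we have just shown, $\pt\chi_\ve+V\cdot\nabla\chi_\ve\to0$ in $L^2(Q)$. By density we may take $\phi=\zeta\chi_\ve$ in (i). In the limit we get
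\[
-\int_Q\zeta'\chi_0\hat u=\int_Q\zeta\chi_0\hat r+\zeta(0)(u_0,\chi_0).
\]
Since $\zeta$ and $\chi_0$ are arbitrary, (ii) follows.
\end{proof}

\subsection{The stress generated by a given velocity}

\begin{prop}\label{prop:lagr}
Let $S_0\in L^2_\delta$ take values in $K$. There is exactly one pair $S\in L^\infty(0,T;L^2_\delta)$, $\beta\in L^1(Q;\D)$ that satisfies $\beta\in\partial\fP(S)$ a.e.\ and \eqref{stress} with $\gamma=0$. For a.a.\ $a$ we have $\hat S(a,\cdot)\in W^{1,1}(0,T)$ and
\begin{equation}\label{ODE}
\pt\hat S+[\hat S,\hat W]+\hat\beta=\eta\hat D,\qquad\hat\beta\in\partial\fP(\hat S),\qquad\hat S(a,0)=S_0(a).
\end{equation}
Moreover, $S\in C([0,T];L^2_\delta)$, the balance \eqref{ES} holds, and
\begin{equation}\label{M}
|\hat S(a,t)|\le M(a):=|S_0(a)|+\eta\int_0^T|\hat D(a,\tau)|\dd\tau,\qquad M\in L^2(\Omega).
\end{equation}
\end{prop}

\begin{proof}
For a.a.\ $a$, the functions $\hat D(a,\cdot)$ and $\hat W(a,\cdot)$ belong to $L^2(0,T)$. Fix such an $a$ and let $\bar s\in C([0,T];\D)$. By \cite[Theorems 3.4 and 3.6]{Bre}, the problem
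\[
\dot s+\partial\fP(s)\ni\eta\hat D-[\bar s,\hat W],\qquad s(0)=S_0(a)\in K,
\]
has a unique solution that is continuous on $[0,T]$ and locally absolutely continuous on $(0,T]$. We have $|s_1-s_2|(t)\le2\int_0^t|\hat W||\bar s_1-\bar s_2|\dd\tau$, so Picard iteration yields a solution $\hat S(a,\cdot)$ of \eqref{ODE}. Multiplication by $\hat S$ gives \eqref{M}.

By \eqref{skew} and monotonicity, solutions $s,s'$ of \eqref{ODE} with data $(s_0,\hat D,\hat W)$ and $(s_0',\hat D',\hat W')$ satisfy
\[
|s-s'|(t)\le|s_0-s_0'|+\int_0^t\big(\eta|\hat D-\hat D'|+2|s'||\hat W-\hat W'|\big)\dd\tau .
\]
Thus the solution is unique and depends continuously on the data. In particular, $\hat S$ and $\hat\beta$ are measurable in $(a,t)$.

From \eqref{ODE} and \eqref{skew} we obtain
\[
\hat\beta:(\hat S-c)=-\tfrac12\pt|\hat S-c|^2+\eta\hat D:(\hat S-c)+[\hat S,\hat W]:c,\qquad (I-\Pi)\hat\beta=(I-\Pi)\big(\eta\hat D-[\hat S,\hat W]\big).
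\]
Integrate over $(\delta,T)$, use \eqref{coerc}, and let $\delta\to0$. This gives
\[
\int_0^T|\hat\beta|\dd t\le C\Big(1+M^2+(1+M)\int_0^T\big(|\hat D|+|\hat W|\big)\dd t\Big).
\]
The right-hand side is integrable in $a$. Hence $\beta\in L^1(Q)$, and $\hat S(a,\cdot)\in W^{1,1}(0,T)$ for a.a.\ $a$. Continuity of $S$ in $L^2$ follows from \eqref{M} by dominated convergence. Multiplying \eqref{ODE} by $\hat S$ and integrating gives \eqref{ES}. Finally, Lemma~\ref{lem:transport} shows that \eqref{stress} is equivalent to \eqref{ODE}, which proves existence and uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Suppose that a weak solution exists. By Lemma~\ref{lem:transport}, the differential equation in \eqref{ODE} holds on a.e.\ path. Since $\beta:S=0$, it gives $\big|\pt|\hat S|\big|\le\eta|\hat D|$. Hence, as $t\to0$,
\[
\big\||\hat S(t)|-|S_0|\big\|_2^2\le\eta^2t\int_{Q_t}|D|^2=o(t).
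\]
Let $B_t=X_t^{-1}(B)$. On $B_t\setminus B$ we have $\hat S(t)=0$ and $|S_0|=1$. Therefore $|B\setminus B_t|=|B_t\setminus B|=o(t)$, and
\[
\int_B(X_t(a)-a)\dd a=\int_BX_t(a)\dd a-\int_{B_t}X_t(a)\dd a=o(t).
\]
On the other hand, \eqref{mom} implies $V(\tau)\rightharpoonup V_0$ in $L^2$ as $\tau\to0$, outside a null set of times. Also $\one_{X_\tau(B)}\to\one_B$ in $L^2$. So the same integral equals
\[
\int_0^t\int_{X_\tau(B)}V\dd x\dd\tau=t|B|e_1+o(t),
\]
which is a contradiction.
\end{proof}

\section{The limit of vanishing stress diffusion}\label{sec:limit}

Let $(V_n,S_n)$ be as in Theorem~\ref{thm:limit}. By Theorem~\ref{thm:genweak} and \eqref{ES}, the sequence $(S_n)$ is bounded in $C([0,T];L^2)$ and $(\sqrt{\gamma_n}\nabla S_n)$ is bounded in $L^2(Q)$. We use the inequality $\|u\|_4\le C\|u\|_2^{1/4}\|u\|_{H^1}^{3/4}$. Together with \eqref{mom}, it shows that $V_n-V_1$, which is bounded in $L^2(0,T;H^1_{0,\sigma})$, has a time derivative bounded in $L^{4/3}(0,T;(H^1_{0,\sigma})')$. The Aubin--Lions lemma provides a subsequence with
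\[
V_n\to V\ \text{in }L^2(Q),\qquad V_n\rightharpoonup V\ \text{in }L^2(0,T;H^1),\qquad (V_n,S_n)\overset*\rightharpoonup(V,\bar S)\ \text{in }L^\infty(0,T;L^2).
\]
By a diagonal argument, the subsequence can be chosen independently of $T$. Interpolation gives $V_n\to V$ in $L^3(Q)$ and in $L^6(0,T;L^2)$, hence also in $L^{12/5}(0,T;L^4)$. Therefore
\begin{equation}\label{conv}
V_n\otimes V_n\to V\otimes V\quad\text{in }L^{3/2}(Q)\text{ and in }L^{6/5}(0,T;L^2).
\end{equation}
The pair $(V,\bar S)$ satisfies \eqref{mom}, and $V$ has trace $g$. We set $e_n=V_n-V$.

Let $(S,\beta)$ be the pair that Proposition~\ref{prop:lagr} associates with $V$ and $S_0$. We must show that $\bar S=S$. For each $n$, Lemma~\ref{lem:approx} provides regular coefficients and a solution $(R_n,b_n)$ of \eqref{R} with $\gamma=\gamma_n$ such that
\begin{equation}\label{close}
\big\|\big(U_n-V_n,\ A_n-W(V_n),\ f_n-\eta D(V_n),\ \nabla(R_n-S_n)\big)\big\|_{L^2(Q)}+\|R_n-S_n\|_{C([0,T];L^2)}\le\tfrac1n .
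\end{equation}

\subsection{Oscillations of the velocity gradient}

\begin{lem}\label{lem:vel}
(a) There is $C=C(\mu,\eta)$ such that, for every nonnegative $\psi\in L^\infty(Q)$,
\[
\limsup_{n\to\infty}\int_Q\psi|\nabla e_n|^{3/2}\le C\limsup_{n\to\infty}\int_Q\psi|R_n-S|^{3/2}.
\]
(b) We can write $e_n=u_n+y_n$, where $y_n\to0$ in $L^{6/5}(0,T;H^1_{0,\sigma})$ and, for all $t\le T$,
\[
\mu\|\nabla u_n\|_{L^2(Q_t)}\le\eta\|S_n-\bar S\|_{L^2(Q_t)}.
\]
\end{lem}

\begin{proof}
Let $N_n=\eta(S_n-\bar S)-(V_n\otimes V_n-V\otimes V)$. By \eqref{mom}, $e_n$ is a weak solution of the Stokes system with force $\Div N_n$ and with zero initial and boundary values.

(a) In this part $\|\cdot\|$ is the norm of $L^{3/2}(Q)$. The vorticity $\omega_n=\curl e_n$ solves $(\pt-\mu\Delta)\omega_n=\curl\Div N_n$. Both $\omega_n$ and $N_n$ tend weakly to zero in $L^{3/2}(Q)$. For $\phi\in C_0^\infty(Q)$, the product rule gives
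\[
(\pt-\mu\Delta)(\phi\,\omega_n)=\curl\Div(\phi N_n)+\Div p_n+p_n' .
\]
Here $p_n$ and $p_n'$ are linear in $(\omega_n,N_n)$, and their coefficients are derivatives of $\phi$. So they are supported in $\operatorname{supp}\phi$ and tend weakly to zero in $L^{3/2}$.

Convolve this identity with the heat kernel $\Gamma$. Since $\Gamma$ and $\nabla\Gamma$ are locally integrable on $\R^4$, convolution with them is compact on $L^{3/2}(\operatorname{supp}\phi)$. The contributions of $p_n$ and $p_n'$ therefore tend to zero strongly. Convolution with second spatial derivatives of $\Gamma$ is bounded on $L^{3/2}(\R^4)$ \cite[Chapter IV]{LSU}. Thus $\|\phi\,\omega_n\|\le C\|\phi N_n\|+o(1)$.

Next apply the Calder\'on--Zygmund estimate $\|\nabla u\|\le C(\|\curl u\|+\|\Div u\|)$ to $u=\phi e_n$. Since $e_n\to0$ in $L^2(Q)$, and by \eqref{conv}, we obtain
\[
\limsup_n\|\phi\nabla e_n\|\le C\limsup_n\|\phi(S_n-\bar S)\|\le2C\limsup_n\|\phi(R_n-S)\| .
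\]
The last step uses \eqref{close} and $\|\phi(\bar S-S)\|\le\liminf_n\|\phi(R_n-S)\|$. This proves (a) for $\psi=|\phi|^{3/2}$. Such weights approximate any bounded $\psi\ge0$ in $L^4(Q)$, while $|\nabla e_n|^{3/2}$ and $|R_n-S|^{3/2}$ are bounded in $L^{4/3}(Q)$. The general case follows.

(b) Let $u_n$ and $y_n$ solve the Stokes system with zero initial and boundary values, with forces $\eta\Div(S_n-\bar S)$ and $-\Div(V_n\otimes V_n-V\otimes V)$, respectively. Expansion in Stokes eigenfunctions shows that $e_n=u_n+y_n$. The bound for $u_n$ is the energy estimate.

For $y_n$ we use de Simon's theorem \cite{dS}: if $\mathcal A\ge0$ is self-adjoint in a Hilbert space $\mathcal H$ and $1<q<\infty$, then the solution of $y'+\mathcal Ay=h$, $y(0)=0$, satisfies $\|\mathcal Ay\|_{L^q(0,T;\mathcal H)}\le C\|h\|_{L^q(0,T;\mathcal H)}$. Apply it with $q=6/5$ to the Stokes operator in $\mathcal H=(H^1_{0,\sigma})'$, whose domain is $H^1_{0,\sigma}$. The claim then follows from \eqref{conv}.
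\end{proof}

\subsection{Oscillations of the stress}

Fix $m>0$ and define $\chi$ by $\hat\chi(a,t)=\one_{\{M\le m\}}(a)$, with $M$ from \eqref{M}.

\begin{lem}\label{lem:stress}
There is a sequence $\varrho_n\to0$ such that, for all $t\in[0,T]$,
\begin{equation}\label{key}
\int_\Omega\chi(t)|R_n(t)-S(t)|^{3/2}\le(\eta+2m)\int_{Q_t}\chi\big(|R_n-S|^{3/2}+|\nabla e_n|^{3/2}\big)+\varrho_n .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the comparison function.} Let $\Psi=\chi S$ and $\beta'=\chi\beta$. Then $|\Psi|\le m$, and $\beta'\in\partial\fP(\Psi)$ a.e.\ because $0\in\partial\fP(0)$. Also $\fP(\Psi)\le\beta':\Psi\in L^1(Q)$. Multiply \eqref{ODE} by $\hat\chi$, which does not depend on $t$, and apply Lemma~\ref{lem:transport} to $\chi$ and $\Psi$. As $\ve\to0$, we get
\begin{align*}
c_\ve&:=\pt\chi_\ve+V\cdot\nabla\chi_\ve\to0&&\text{in }L^2(Q),\\
q_\ve&:=\pt\Psi_\ve+V\cdot\nabla\Psi_\ve+[\Psi_\ve,W]+\beta'-\eta\chi D\to0&&\text{in }L^1(Q).
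\end{align*}
Moreover, $0\le\chi_\ve\le1$, $|\Psi_\ve|\le m$, and $(\chi_\ve,\Psi_\ve)\to(\chi,\Psi)$ in $C([0,T];L^2)$. The difference $Z=R_n-\Psi_\ve$ satisfies
\begin{equation}\label{Z}
\begin{aligned}
\pt Z+U_n\cdot\nabla Z&+[Z,A_n]+(b_n-\beta')-\gamma_n\Delta_NR_n\\
&=f_n-\eta\chi D-[\Psi_\ve,A_n-W]-(U_n-V)\cdot\nabla\Psi_\ve-q_\ve .
\end{aligned}
\end{equation}

The subgradient inequalities give
\[
b_n:Z\ge\fP(R_n)-\fP(\Psi_\ve),\qquad \beta':(R_n-\Psi)\le\fP(R_n)-\fP(\Psi),
\]
and Jensen's inequality gives $\fP(\Psi_\ve)\le(\fP(\Psi))_\ve$. Hence
\begin{equation}\label{mono}
(b_n-\beta'):Z\ge-d_\ve,\qquad d_\ve:=\big|(\fP(\Psi))_\ve-\fP(\Psi)\big|+|\beta'||\Psi_\ve-\Psi| .
\end{equation}
The function $d_\ve$ does not depend on $n$ and tends to zero in $L^1(Q)$.

\emph{Step 2: testing.} For $j\in\mathbb N$ let
\[
H_j(Z)=\int_0^{|Z|}r\,\theta_j(r)\dd r,\qquad\theta_j(r)=\tfrac32\,(j^{-2}+r^2)^{-1/4}(1+j^{-2}r^2)^{-1/4}.
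\]
One checks that $0\le(r\theta_j)'\le\theta_j$ and that $\theta_j$ and $r\theta_j$ are bounded. So $H_j$ is smooth and convex, and both $H_j'(Z)=\theta_j(|Z|)Z$ and $H_j''$ are bounded. Since $\theta_j(r)$ increases to $\frac32r^{-1/2}$, there are $\delta_j\to0$ with
\begin{equation}\label{Hj}
|H_j'(Z)|\le\tfrac32|Z|^{1/2},\qquad0\le|Z|^{3/2}-H_j(Z)\le\delta_j(1+|Z|^2).
\end{equation}

Fix $j$, write $H=H_j$, and test \eqref{Z} with $\chi_\ve H'(Z)$ on $Q_t$. We denote by $\varrho$ any quantity with $\lim_{\ve\to0}\limsup_{n\to\infty}\sup_t|\varrho|=0$. The individual terms are treated as follows.
\begin{itemize}
\item The first two terms on the left give
\[
\Big[\int_\Omega\chi_\ve H(Z)\Big]_0^t-\int_{Q_t}H(Z)\big(c_\ve+(U_n-V)\cdot\nabla\chi_\ve\big)=\int_\Omega\chi_\ve(t)H(Z(t))+\varrho .
\]
Indeed, $H(Z)$ is bounded in $L^2(Q)$ and $U_n\to V$ in $L^2(Q)$. The initial term tends to $\int_\Omega\chi(0)H\big((1-\chi(0))S_0\big)=0$.
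\item The rotation term vanishes by \eqref{skew}.
\item By \eqref{mono}, the term with $b_n-\beta'$ is at least $-\|\theta_j\|_\infty\|d_\ve\|_{L^1(Q)}=\varrho$.
\item The diffusion term equals $\gamma_n\int_{Q_t}\nabla R_n:\nabla(\chi_\ve H'(Z))$. The part that is quadratic in $\nabla R_n$ is nonnegative because $H''\ge0$. The rest is bounded by $C_{j,\ve}\gamma_n\|\nabla R_n\|_{L^2(Q)}$, which tends to zero as $n\to\infty$.
\item The last two terms on the right contribute $\varrho$, since $H'$ is bounded.
\item By \eqref{close}, up to a null sequence in $L^2(Q)$,
\[
|f_n-\eta\chi D|+|[\Psi_\ve,A_n-W]|\le(\eta+2m)|\nabla e_n|+\eta(1-\chi)|D| .
\]
The last summand contributes $\varrho$, since $\chi_\ve(1-\chi)\to0$ in $L^2(Q)$.
\end{itemize}
Altogether,
\[
\int_\Omega\chi_\ve(t)H(Z(t))\le(\eta+2m)\int_{Q_t}\chi_\ve|H'(Z)||\nabla e_n|+\varrho .
\]

\emph{Step 3: removing the regularizations.} The maps $H$ and $H'$ are Lipschitz, $H'$ is bounded, and $R_n(t)$ and $\nabla e_n$ are bounded in $L^2(\Omega)$ and $L^2(Q)$. Replacing $(\chi_\ve,\Psi_\ve)$ by $(\chi,\Psi)$ therefore costs only another $\varrho$. On $\{\chi=1\}$ we have $\Psi=S$. Now use \eqref{Hj} and $\frac32x^{1/2}y\le x^{3/2}+y^{3/2}$ for $x,y\ge0$. We obtain \eqref{key} with the error $C\delta_j+\varrho$, where $C$ does not depend on $j$, $\ve$ or $n$. The other terms of \eqref{key} depend neither on $\ve$ nor on $j$, so the lemma follows.
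\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}

\emph{Step 1: no oscillation.} The function
\[
z(t)=\limsup_{n\to\infty}\ \sup_{\tau\le t}\int_\Omega\chi(\tau)|R_n(\tau)-S(\tau)|^{3/2}
\]
is bounded and nondecreasing. Combine Lemma~\ref{lem:stress} with Lemma~\ref{lem:vel}(a) for $\psi=\chi\one_{Q_t}$. By Fatou's lemma, $z(t)\le C_m\int_0^tz\dd\tau$, and hence $z=0$.

For every $\tau$, the set $\{\chi(\tau)=0\}$ has measure $|\{M>m\}|$. By H\"older's inequality, it contributes at most $C|\{M>m\}|^{1/4}$ to $\|R_n(\tau)-S(\tau)\|_{3/2}^{3/2}$. Letting $m\to\infty$ gives
\begin{equation}\label{32}
R_n\to S\quad\text{in }C([0,T];L^{3/2}).
\end{equation}
In particular, $\bar S=S$. Thus $(V,S)$ satisfies \eqref{mom}, and by Proposition~\ref{prop:lagr} it is a weak solution for $\gamma=0$ that obeys \eqref{ES}. By the uniqueness in that proposition, $S$ and $\beta$ do not depend on $T$.

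\emph{Step 2: no concentration.} Let $\kappa(t)=\limsup_n\sup_{\tau\le t}\|R_n(\tau)-S(\tau)\|_2$. By \eqref{32}, the truncations $R_n-R_n^{>k}$ converge to $S-S^{>k}$ in $C([0,T];L^2)$. Also $\|S^{>k}(\tau)\|_2\le\|(M-k)_+\|_2$. Therefore
\[
\kappa(t)\le\|(M-k)_+\|_2+\limsup_{n\to\infty}\ \sup_{\tau\le t}\|R_n^{>k}(\tau)\|_2 .
\]
By \eqref{Rtail},
\[
\sup_{\tau\le t}\|R_n^{>k}(\tau)\|_2\le\|R_{0,n}^{>k}\|_2+\int_0^t\|f_n\one_{\{|R_n|>k\}}\|_2\dd\tau .
\]
According to \eqref{close} and Lemma~\ref{lem:vel}(b), $f_n-\eta D-\eta D(u_n)\to0$ in $L^1(0,T;L^2)$. The sets $\{|R_n|>k\}$ have measure at most $Ck^{-2}$, so the contribution of the fixed function $D$ vanishes as $k\to\infty$, uniformly in $n$. Letting $n\to\infty$ and then $k\to\infty$, we arrive at
\[
\kappa(t)\le\eta\sqrt t\,\limsup_{n\to\infty}\|\nabla u_n\|_{L^2(Q_t)}\le\frac{\eta^2}\mu\sqrt T\,\Big(\int_0^t\kappa^2\dd\tau\Big)^{1/2}.
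\]
Gronwall's lemma gives $\kappa=0$. Hence $S_n\to S$ in $C([0,T];L^2)$.

Lemma~\ref{lem:vel}(b) now shows that $V_n\to V$ in $L^{6/5}(0,T;H^1)$. Since $(V_n)$ is bounded in $L^2(0,T;H^1)$, the convergence holds in $L^q(0,T;H^1)$ for every $q<2$.\qed

\subsection{Proof of the main result (Theorem~\ref{thm:main})}

For $\gamma>0$, combine Theorems~\ref{thm:EHM} and~\ref{thm:genweak}.

For $\gamma=0$, let $(V_n,S_n)$ be the solutions of Theorem~\ref{thm:EHM} with $\gamma_n=1/n$, and let $v_n=V_n-w$. Adding \eqref{EV} and \eqref{ES} and using the bound for $(w\otimes v_n,\nabla v_n)$ gives, for a.a.\ $t$,
\begin{multline*}
\tfrac12\|v_n(t)\|_2^2+\tfrac12\|S_n(t)\|_2^2+\frac\mu2\int_{Q_t}|\nabla v_n|^2\le\tfrac12\|V_0-w(0)\|_2^2+\tfrac12\|S_0\|_2^2\\
+\int_{Q_t}\Big[F_0\cdot v_n+(\widetilde F_1-F_1+w\otimes w):\nabla v_n+\eta D(w):S_n\Big].
\end{multline*}
By Young's inequality, $(V_n)$ is bounded in the Leray--Hopf class on every finite time interval. Theorem~\ref{thm:limit} yields a weak solution $(V,S)$ that satisfies \eqref{ES}. The statement about particle paths is \eqref{ODE}.

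It remains to pass to the limit in \eqref{EV}. We have $S_n\to S$ in $L^2(Q)$. Since $w\in L^\infty(0,T;L^6)$ and $v_n\to v$ in $L^3(Q)$, we also have $w\otimes v_n\to w\otimes v$ in $L^2(Q)$. So the right-hand side of \eqref{EV} converges. Along a further subsequence, $v_n(t)\to v(t)$ in $L^2$ for a.a.\ $t$, and the viscous dissipation is weakly lower semicontinuous. This proves \eqref{EV} for $(V,S)$.\qed

\end{document}
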